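\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\DeclareMathOperator{\MH}{MH}
\DeclareMathOperator{\MC}{MC}
\DeclareMathOperator{\MS}{MS}
\DeclareMathOperator{\PH}{PH}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\im}{im}

\title{Magnitude homology and the injectivity radius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
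Joining the points of a metric space that lie at distance less than
$\eps$ produces a graph. We show that the magnitude homology of this graph
measures how far geodesics remain unique. It is diagonal for
$\mathrm{CAT}(0)$ spaces and for normed spaces. For a Riemannian manifold it
vanishes on an infinite strip beside the diagonal, and the width of the strip,
multiplied by $\eps$, converges to the injectivity radius. Our lower bound on
the width is exact for round spheres. We deduce that at one fixed scale the
path homology of the graph is the singular homology of the manifold in every
degree, and that the same is true of the persistent path homology of a finite
sample.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}
Hepworth and Willerton~\cite{HW} attached to a graph $G$ a bigraded abelian
group $\MH_{k,l}(G)$, its magnitude homology, which categorifies Leinster's
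magnitude. The groups vanish for $k>l$, and $G$ is called \emph{diagonal} if
they also vanish for $k<l$. They posed the problem of describing the diagonal
graphs. Their calculations for cycles, later confirmed by Gu~\cite{Gu}, show
a related phenomenon. A long cycle is not diagonal, but its off-diagonal groups
all keep a definite distance from the diagonal, and that distance grows with
the cycle. We measure it by the \emph{gap}
\[
  \gap(G)=\inf\{\,l-k : l>k,\ \MH_{k,l}(G)\neq0\,\},
\]
so that $G$ is diagonal precisely when $\gap(G)=\infty$.

In this paper we give the gap a geometric meaning. For a metric space $X$ and
$\eps>0$, let $X_\eps$ be the graph whose vertices are the points of $X$, two
of them being adjacent when their distance is positive and less than $\eps$.
Let $M$ be a complete connected Riemannian manifold of dimension $d\geq1$ with
positive injectivity radius. We prove in Theorem~\ref{thm:inj} that
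\begin{equation}\label{eq:main}
  \gap(M_\eps)\geq\Bigl\lfloor\frac{\inj(M)}{\eps}\Bigr\rfloor-d
  \qquad\text{and}\qquad
  \lim_{\eps\to0}\eps\cdot\gap(M_\eps)=\inj(M).
\end{equation}
No curvature hypothesis is needed. The inequality says that infinitely many
groups vanish, with no restriction on $k$, and it is an equality for round
spheres whenever its right hand side is positive.

\subsection{Diagonality}
It follows from~\eqref{eq:main} that the graphs $M_\eps$ are all diagonal if
and only if $M$ is simply connected and has no conjugate points
(Corollary~\ref{cor:hadamard}). So for these graphs diagonality is exactly the
conclusion of the Cartan--Hadamard theorem. One direction holds far beyond
manifolds: $X_\eps$ is diagonal for every geodesic space $X$ in which any two
intersecting open balls have contractible intersection
(Theorem~\ref{thm:diagonal}). This covers all $\mathrm{CAT}(0)$ spaces and all
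convex subsets of normed spaces, of any dimension.

\subsection{Path homology}
The diagonal groups $\MH_{k,k}(G)$ are the chain groups for the path homology
$\PH_\ast(G)$ of Grigor'yan, Lin, Muranov and Yau~\cite{GLMY}, as was observed by
Asao~\cite{AsaoPath}. Because the strip in~\eqref{eq:main} is infinitely long,
it controls path homology in all degrees at once. Theorem~\ref{thm:path}
states that if $(d+2)\eps\leq\inj(M)$, then
\[
  \PH_k(M_\eps)\cong H_k(M)\qquad\text{for every }k\geq0 .
\]
There is a version for any finite complex, and Corollary~\ref{cor:sample} is a
version for finite samples. The chain groups are enormous in every degree, and
a chain of high degree can wind all round the manifold, so the vanishing in
high degrees is not a formality. Indeed, recent work of Ivanov and
Xu~\cite{IX} implies that the corresponding statement for discrete cubical
homology is false at every scale for $S^2\vee S^2$. See
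Example~\ref{ex:cubical}.

\subsection{Earlier work}
Diagonality is known for joins~\cite{HW}, for pawful graphs and the
icosahedron~\cite{Gu}, and for median graphs~\cite{BK}. Very recently Misawa,
Nishimura, Saito and Tanaka~\cite{MNST} proved it for weakly modular graphs and
for several kinds of basis graph. Ivanov and Mukoseev~\cite{IM} identified it
with a Koszul property, and Asao, Hiraoka and Kanazawa~\cite{AHK} related
off-diagonal groups to girth. Gomi~\cite{Gomi} and Asao~\cite{AsaoCAT} studied
the magnitude homology of a geodesic space with its own metric, which is a
different invariant from that of $X_\eps$.

Our results on path homology are modelled on the theorems of
Hausmann~\cite{Hausmann} and Latschev~\cite{Latschev} for Vietoris--Rips
complexes. In the cubical theory, Carranza and Kapulkin~\cite{CK} realise any
space by a graph up to a prescribed degree, using a subdivision that depends
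on that degree.

Several ingredients of the proof are borrowed. Posets of pairs consisting of
a vertex and a time come from Asao and Izumihara~\cite{AIz} and from Tajima and
Yoshinaga~\cite{TY}. The description of magnitude homology by $\Tor$ is due to
Asao and Ivanov~\cite{AIv}, and Lemma~\ref{lem:rees} is an instance of a
standard fact about central elements of degree one~\cite{PP}. The device of
making coordinates discrete one at a time is in the spirit of arguments of
Galatius and Randal-Williams~\cite{GRW}. What we add is
Theorem~\ref{thm:comparison}, which turns upper bounds on the homological
dimension of spaces of walks into vanishing beside the diagonal, together with
its geometric consequences.

\subsection{Limitations and open questions}
The graphs $X_\eps$ are infinite, and our method depends on this. We do not
solve Hepworth and Willerton's problem for finite graphs, and for finite
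samples we prove only a persistent statement. The following questions remain.
\begin{itemize}
\item Does a closed manifold $M$ have arbitrarily dense finite subsets $S$ for
which $\PH_\ast(S_\eps)\cong H_\ast(M)$ at one small scale $\eps$?
\item Can the groups $\MH_{k,l}(M_\eps)$ beyond the gap be described in terms
of the geodesics of $M$?
\item Is there a curvature condition on finite graphs that bounds the gap from
below in the manner of~\eqref{eq:main}?
\end{itemize}

\subsection{Organisation of the paper}
Section~\ref{sec:open} introduces open graphs and states the comparison
theorem. Section~\ref{sec:nbhd} checks its hypothesis for the graphs $X_\eps$
and draws the conclusions about diagonality. The injectivity radius is the
subject of Section~\ref{sec:inj}, and path homology that of
Section~\ref{sec:path}. The proof of the comparison theorem is postponed to
Section~\ref{sec:proof}.

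\section{Open graphs}\label{sec:open}

In this section we fix notation and state the result on which everything else
rests. Graphs are nonempty, undirected and simple, and may be infinite. We
write $x\approx y$ when the vertices $x$ and $y$ are equal or adjacent, and a
\emph{map of graphs} is a map of vertex sets preserving $\approx$. The shortest
path distance in a graph is written $D$, leaving $d(\cdot,\cdot)$ for other
metrics. Homology has integer coefficients.

The \emph{length} of a tuple $(x_0,\ldots,x_k)$ of vertices is
$\sum_iD(x_{i-1},x_i)$. Tuples of length at most $l$ form a simplicial set
$\MS_l(G)$, in which faces delete an entry and degeneracies repeat one. Let
$F_l(G)$ be its normalised chain complex. Following~\cite{HW}, we have
\[
  \MC_{\ast,l}(G)=F_l(G)/F_{l-1}(G),\qquad
  \MH_{k,l}(G)=H_k(\MC_{\ast,l}(G)).
\]
The homology of $F_l(G)$ itself is the blurred magnitude homology of
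Otter~\cite{Otter}.

\begin{definition}[Open graphs and walk spaces]
An \emph{open graph} is a graph together with a topology on its vertex set $V$
for which the relation $\approx$ is open in $V\times V$. For $a\geq1$ and
$u,v\in V$, the \emph{walk space} $W_a(u,v)$ is the open set
\[
  W_a(u,v)=\{(x_1,\ldots,x_{a-1})\in V^{a-1}:
  u\approx x_1\approx\cdots\approx x_{a-1}\approx v\}.
\]
It is nonempty exactly when $D(u,v)\leq a$.
\end{definition}

The topology plays no part in the definition of $\MH_{\ast,\ast}(G)$. We use it
only as a tool for computing.

\begin{definition}[Codimension]
An open graph has \emph{codimension at least $g$} if every nonempty product
$W=W_{a_1}(u_1,v_1)\times\cdots\times W_{a_s}(u_s,v_s)$ of walk spaces satisfies
\[
  \widetilde H_q(W)=0\quad\text{for}\quad q>\sum_i(a_i-1)-g .
\]
We allow $g=\infty$, which means that all such products are acyclic.
\end{definition}

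\begin{theorem}[The comparison theorem]\label{thm:comparison}
Let $G$ be an open graph of codimension at least $g$, with vertex space $V$.
\begin{enumerate}
\item $\MH_{k,l}(G)=0$ whenever $0<l-k<g-1$.
\item Suppose also that $\{y:y\approx x\}$ is weakly contractible for every
$x\in V$. Then $H_k(F_l(G))\cong H_k(V)$ whenever $0<l-k<g-1$, naturally with
respect to continuous maps of graphs.
\end{enumerate}
\end{theorem}

The same argument gives a way of producing off-diagonal classes.

\begin{proposition}\label{prop:first}
Let $G$ be an open graph in which every nonempty walk space $W_a(u,v)$ with
$a<l$ is acyclic. Suppose that $\widetilde H_q(W_l(u,v))\neq0$ for some $u,v$
and some $q$ with $0\leq q<l-2$. Then $\gap(G)\leq l-q-2$.
\end{proposition}

Both results are proved in Section~\ref{sec:proof}. We will make repeated use
of the following fact.

\begin{lemma}\label{lem:projection}
Let $U\subset A\times B$ be open. If every nonempty fibre of the projection
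$U\to A$ is weakly contractible, then the projection is a weak equivalence
onto its image.
\end{lemma}

\begin{proof}
A homotopy of a disc in $A$, with a lift to $U$ at time zero, can be lifted for
a short time by holding the $B$-coordinate fixed. Thus the projection is a
Serre microfibration. By~\cite[Lemma~2.2]{Weiss}, a Serre microfibration with
weakly contractible fibres is a Serre fibration, and hence it is a weak
equivalence.
\end{proof}

\section{Neighbourhood graphs}\label{sec:nbhd}

Let $X$ be a geodesic metric space. With the topology of $X$ the graph $X_\eps$
is an open graph, and for $a\geq1$ we have $D(u,v)\leq a$ if and only if
$d(u,v)<a\eps$. In this section we bound its codimension. We write
$B(u,\alpha)$ for an open ball.

\begin{definition}[Straight spaces]
Let $0<r\leq\infty$. A geodesic space is \emph{$r$-straight} if
$B(u,\alpha)\cap B(v,\beta)$ is empty or weakly contractible for all points
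$u,v$ and all finite $\alpha,\beta>0$ with $\alpha+\beta\leq r$.
\end{definition}

\begin{example}[Convex balls]\label{ex:convex}
Convex subsets of normed spaces and $\mathrm{CAT}(0)$ spaces are
$\infty$-straight, because an intersection of balls contracts along segments
to any of its points. For the same reason geodesic $\mathrm{CAT}(1)$ spaces are
$\pi/2$-straight~\cite[Proposition~II.1.4]{BH}. By a theorem of Berestovskii,
every finite connected simplicial complex admits a piecewise spherical
$\mathrm{CAT}(1)$ metric~\cite[Chapter~II.5]{BH}.
\end{example}

From now on a \emph{manifold} is a complete connected Riemannian manifold of
dimension $d\geq1$ with $\inj(M)>0$. Put $\varphi(s)=1/(1-s)$ for $0\leq s<1$.

\begin{lemma}\label{lem:lens}
A manifold $M$ is $\inj(M)$-straight.
\end{lemma}

\begin{proof}
Let $L=B(u,\alpha)\cap B(v,\beta)$ be nonempty, where
$\alpha+\beta\leq\inj(M)$. The function
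\[
  f(w)=\varphi\bigl(d(u,w)^2/\alpha^2\bigr)+\varphi\bigl(d(w,v)^2/\beta^2\bigr)
\]
is smooth and positive on $L$ and has compact sublevel sets. At a critical
point $w$, a combination of $\exp_w^{-1}(u)$ and $\exp_w^{-1}(v)$ with positive
coefficients vanishes. So either $u=v=w$, or the segments from $u$ to $w$ and
from $w$ to $v$ join to form a geodesic of length less than $\inj(M)$. The
latter forces $u\neq v$, and there is only one such geodesic. Along it $f$ is
strictly convex. Hence in both cases $f$ has a single critical point, namely
its minimum.

The gradient flow now shows that for every $c>\min f$ the inclusion
$\{f\leq c\}\subset L$ is a weak equivalence. When $c$ is close to $\min f$
this inclusion factors through a small ball contained in $L$. So $L$ is weakly
contractible.
\end{proof}

\begin{proposition}\label{prop:codim}
Let $X$ be $r$-straight and put $m=\lfloor r/\eps\rfloor$. For $a\leq m$, every
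nonempty walk space $W_a(u,v)$ of $X_\eps$ is weakly contractible. Moreover,
$X_\eps$ has codimension at least
\begin{enumerate}
\item $\infty$, if $r=\infty$;
\item $m-d$, if $X$ is homeomorphic to a locally finite simplicial complex of
dimension $d<m$;
\item $m-d+1$, if $X$ is a manifold of dimension $d\leq m$ and $r=\inj(X)$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $a=1$ a nonempty walk space is a point. For $2\leq a\leq m$, the coordinate
$x_{a-1}$ maps $W_a(u,v)$ onto $B(u,(a-1)\eps)\cap B(v,\eps)$, and its fibres
are the spaces $W_{a-1}(u,w)$. The first claim follows by induction from
Lemma~\ref{lem:projection}, and it implies~(1).

Now let $a>m$ and put $j=\lceil a/m\rceil-1$, so that $j\geq1$ and
$a-1\geq jm$. Project $W_a(u,v)$ to its coordinates $x_m,x_{2m},\ldots,x_{jm}$.
The fibres are products of walk spaces with at most $m$ steps. So by
Lemma~\ref{lem:projection} the space $W_a(u,v)$ is weakly equivalent to an
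open subset of $B(u,m\eps)\times X^{j-1}$.

Consider a nonempty product $W$ of walk spaces, with $c=\sum(a_i-1)$. If every
$a_i\leq m$, then $W$ is weakly contractible. Otherwise $W$ is weakly
equivalent to an open subset $U$ of $B(u,m\eps)\times X^{J-1}$, where $J\geq1$
and $c\geq Jm$. In case~(2), $U$ is an open subset of a polyhedron of
dimension $Jd$, so its homology vanishes above degree $Jd$. This suffices,
since
\[
  c-Jd\geq J(m-d)\geq m-d .
\]
In case~(3) the ball is diffeomorphic to $\mathbb R^d$, so $U$ is a
$Jd$-manifold without compact components. Then $H_{Jd}(U)$ vanishes too, and
the bound improves by one.
\end{proof}

Combining part~(1) with Theorem~\ref{thm:comparison} gives our first result.

\begin{theorem}[Diagonality]\label{thm:diagonal}
If $X$ is $\infty$-straight, then $X_\eps$ is diagonal for every $\eps>0$. In
particular this holds if $X$ is a $\mathrm{CAT}(0)$ space or a convex subset of
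a normed space.
\end{theorem}

\section{The injectivity radius}\label{sec:inj}

We now show that the gap is no wider than the last section suggests.

\begin{theorem}[The gap of a manifold]\label{thm:inj}
Let $M$ be a manifold of dimension $d$. For every $\eps>0$ we have
$\gap(M_\eps)\geq\lfloor\inj(M)/\eps\rfloor-d$, and
\[
  \lim_{\eps\to0}\eps\cdot\gap(M_\eps)=\inj(M).
\]
\end{theorem}

For the upper bound we need a variant of the Morse theory of broken geodesics.

\begin{lemma}\label{lem:morse}
Let $\eps\leq\inj(M)$, and let $v\neq u$ be a regular value of $\exp_u$. Then
$W_a(u,v)$ has the homotopy type of a CW complex with one cell for each
geodesic from $u$ to $v$ of length less than $a\eps$. The dimension of the cell
is the index of the geodesic.
\end{lemma}

\begin{proof}
Write $x_0=u$, $x_a=v$ and $e_i=d(x_{i-1},x_i)^2/\eps^2$. The function
$f=\sum_i\varphi(e_i)$ is smooth on $W_a(u,v)$ and has compact sublevel sets.
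Since $s\mapsto s\varphi'(s^2)$ is strictly increasing, the gradient of $f$
with respect to $x_i$ vanishes exactly when the vectors
$\exp_{x_i}^{-1}(x_{i-1})$ and $\exp_{x_i}^{-1}(x_{i+1})$ sum to zero. So the
critical points are the geodesics in the statement, divided into $a$ equal
parts.

At such a point all the $e_i$ have a common value $e$, and
\[
  \operatorname{Hess}f=\varphi'(e)\operatorname{Hess}\Bigl(\sum_ie_i\Bigr)
  +\varphi''(e)\sum_i(de_i)^2 .
\]
The first Hessian on the right is a multiple of that of the energy of broken
geodesics. It is the direct sum of a positive definite form on the variations
along the geodesic and a form on the normal variations. Each $de_i$ vanishes on
normal variations, and $\varphi',\varphi''>0$. So $f$ has the same index and
nullity as the energy, and by~\cite[Theorem~16.2]{Milnor} these are the index
and nullity of the geodesic. The nullity is zero because $v$ is a regular
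value. The claim is now~\cite[Theorem~3.5]{Milnor}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inj}]
Put $\iota=\inj(M)$ and $m=\lfloor\iota/\eps\rfloor$. The inequality is vacuous
if $m\leq d$. Otherwise it follows from Lemma~\ref{lem:lens},
Proposition~\ref{prop:codim} and Theorem~\ref{thm:comparison}. It gives the
limit when $\iota=\infty$. So assume that $\iota<\infty$ and fix $\delta>0$.
We must show that $\eps\cdot\gap(M_\eps)<\iota+\delta$ for all small $\eps$.

There are a point $u$ and a vector $w\in T_uM$ with
$d(u,\exp_uw)<|w|<\iota+\delta$. This is an open condition on $w$. Conjugate
points are isolated along a geodesic, so we may take $w$ to be a regular point
of $\exp_u$. By Sard's theorem we may further arrange that $v=\exp_uw$ is a
regular value different from $u$. There are then finitely many geodesics from
$u$ to $v$ of length at most $\iota+\delta$, and at least two of them are
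strictly shorter than $\iota+\delta$. Their lengths vary smoothly with $v$, with
gradients given by their terminal unit tangent vectors. Two distinct geodesics
of the same length have distinct terminal vectors. So after moving $v$
slightly, to another regular value, we may assume that these lengths are all
different.

For every small $\eps$ there is therefore an integer $a<(\iota+\delta)/\eps$
such that exactly two geodesics from $u$ to $v$ are shorter than $a\eps$. By
Lemma~\ref{lem:morse} the space $W_a(u,v)$ has even Euler characteristic, so it
is not acyclic. Let $l\leq a$ be least such that some nonempty walk space with
$l$ steps is not acyclic, and let $q$ be a degree in which that space has
nonzero reduced homology. Taking $\eps$ small enough that $m>d$, the
codimension bound gives
\[
  q\leq(l-1)-(m-d+1)<l-2 .
\]
Proposition~\ref{prop:first} now yields
$\gap(M_\eps)\leq l-2<(\iota+\delta)/\eps$.
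\end{proof}

A complete manifold has infinite injectivity radius exactly when it is simply
connected and has no conjugate points. So we obtain the following.

\begin{corollary}\label{cor:hadamard}
For a manifold $M$ the following are equivalent.
\begin{enumerate}
\item $M_\eps$ is diagonal for every $\eps>0$.
\item $M_\eps$ is diagonal for arbitrarily small $\eps>0$.
\item $M$ is simply connected and has no conjugate points.
\end{enumerate}
\end{corollary}

\begin{example}[Round spheres]
Let $S^d$ be the unit sphere and suppose that $m=\lfloor\pi/\eps\rfloor>d$. We
claim that
\[
  \gap(S^d_\eps)=m-d .
\]
Since $\pi<(m+1)\eps<2\pi$, we can choose $v$ near to but different from $-u$
so that exactly two geodesics from $u$ to $v$ are shorter than $(m+1)\eps$.
Their indices are $0$ and $d-1$, so Lemma~\ref{lem:morse} gives
$W_{m+1}(u,v)\simeq S^{d-1}$. Nonempty walk spaces with fewer steps are weakly
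contractible. Proposition~\ref{prop:first}, with $l=m+1$ and $q=d-1$, shows
that the gap is at most $m-d$. The reverse inequality is Theorem~\ref{thm:inj}.
\end{example}

\section{Path homology}\label{sec:path}

In this section we apply the comparison theorem to path homology. We begin by
recalling the definition from~\cite{GLMY}, regarding each edge as a pair of
opposite arrows.

\begin{definition}[Path homology]
Let $\Omega_k(G)$ be the group of $k$-chains of $F_k(G)$ whose boundary lies in
$F_{k-1}(G)$. These groups form a chain complex, and its homology is the
\emph{path homology} $\PH_\ast(G)$.
\end{definition}

The complex $F_k(G)$ vanishes above degree $k$. Hence
$\Omega_k(G)=\MH_{k,k}(G)$, and
\begin{equation}\label{eq:image}
  \PH_k(G)=\im\bigl(H_k(F_k(G))\to H_k(F_{k+1}(G))\bigr).
\end{equation}
Compare~\cite{AsaoPath}. If two maps of graphs $f,f'$ satisfy
$f(x)\approx f'(x)$ for all $x$, then the usual prism operator between them
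increases length by at most one. So by~\eqref{eq:image} they induce the same
map on path homology.

\begin{theorem}[Path homology in all degrees]\label{thm:path}
Let $X$ and $\eps_0$ be one of the following.
\begin{enumerate}
\item A manifold of dimension $d$, with $\eps_0=\inj(X)/(d+2)$.
\item An $r$-straight space homeomorphic to a locally finite simplicial complex
of dimension $d$, with $\eps_0=r/(d+3)$.
\end{enumerate}
Then for $0<\eps\leq\eps_0$ and every $k\geq0$ there is an isomorphism
\[
  \PH_k(X_\eps)\cong H_k(X).
\]
These isomorphisms are compatible with the inclusions
$X_\eps\subset X_{\eps'}$ for $\eps\leq\eps'\leq\eps_0$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:codim} the graph $X_\eps$ has codimension at least
$3$. Each ball $B(x,\eps)$ is weakly contractible, being the intersection of
two copies of itself. So both parts of Theorem~\ref{thm:comparison} apply with
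$l=k+1$. The first gives $\MH_{k,k+1}(X_\eps)=0$. Therefore the map
in~\eqref{eq:image} is onto, and $\PH_k(X_\eps)=H_k(F_{k+1}(X_\eps))$. The
second identifies this group naturally with $H_k(X)$.
\end{proof}

Although $X_\eps$ is infinite, the theorem has a consequence for finite graphs.
It concerns persistent path homology in the sense of Chowdhury and
M\'emoli~\cite{CM}. Note that the density required of the sample does not
depend on the degree.

\begin{corollary}[Finite samples]\label{cor:sample}
Let $X$ and $\eps_0$ be as in Theorem~\ref{thm:path}. Let $S\subset X$ be a
subset, for instance a finite one, such that every point of $X$ is at distance
less than $\eta$ from $S$. If $2\eta<\eps\leq\eps_0-2\eta$, then
\[
  \im\bigl(\PH_k(S_\eps)\to\PH_k(S_{\eps+2\eta})\bigr)\cong H_k(X)
  \qquad\text{for every }k\geq0 .
\]
\end{corollary}

\begin{proof}
Choose a function $\rho\colon X\to S$ that fixes $S$ and satisfies
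$d(x,\rho(x))<\eta$. It gives maps of graphs
\[
  X_{\eps-2\eta}\xrightarrow{\ \rho\ }S_\eps\hookrightarrow X_\eps
  \xrightarrow{\ \rho\ }S_{\eps+2\eta}\hookrightarrow X_{\eps+2\eta}.
\]
The composite of the first two maps sends each vertex to an equal or adjacent
one, and so does the composite of the last two. Both therefore act on path
homology as the inclusions do, and these are isomorphisms by
Theorem~\ref{thm:path}. So the second map is surjective on path homology and
the third is injective. Their composite is the inclusion
$S_\eps\subset S_{\eps+2\eta}$, and its image is thus isomorphic to
$\PH_k(X_\eps)\cong H_k(X)$.
\end{proof}

\begin{example}[A wedge of spheres]\label{ex:cubical}
Give $X=S^2\vee S^2$ a $\mathrm{CAT}(1)$ metric as in Example~\ref{ex:convex}.
By Theorem~\ref{thm:path}, the path homology of $X_\eps$ is $H_\ast(X)$ for
all $\eps\leq\pi/10$.

In contrast, there is no $\eps$ for which the discrete cubical homology of
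$X_\eps$ is $H_\ast(X)$. That theory is the homology of the cubical nerve, whose
fundamental group is the group of closed walks modulo triangles and squares;
see~\cite{CK,IX}. This group is trivial for $X_\eps$, as one sees by joining up
a closed walk with geodesics and sampling a null-homotopy on a fine grid. If
the nerve had the homology of $X$, it would therefore be homotopy equivalent
to $S^2\vee S^2$. But Ivanov and Xu~\cite[Corollary~6.4]{IX} prove that
$S^2\vee S^2$ is not a homotopy retract of the nerve of any graph.
\end{example}

\section{Proof of the comparison theorem}\label{sec:proof}

This section proves Theorem~\ref{thm:comparison} and
Proposition~\ref{prop:first}. We first prove a lemma about an arbitrary open
subset of a product. We then apply it to two spaces of walks, one with fixed
endpoints and one with free endpoints.

\subsection{Making coordinates discrete}
Let $V$ be a space and let $Y\subset V^n$ be open. For
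$T\subset\{1,\ldots,n\}$, let $\pr_T\colon Y\to V^T$ be the projection. Let
$Y_T$ be the set $Y$ with the topology obtained by making the coordinates in
$T$ discrete. Thus $Y_T$ is the disjoint union of the fibres of $\pr_T$, and
the identity $Y_T\to Y_{T'}$ is continuous for $T'\subset T$.

\begin{definition}
Let $E(Y)=\bigoplus_TC_\ast(Y_T)$ be the sum of the singular chain groups, with
$C_q(Y_T)$ in degree $|T|+q$. For $T=\{t_1<\cdots<t_p\}$, the differential of a
chain $\sigma$ of $Y_T$ is
\[
  \sum_{i=1}^p(-1)^{i-1}\sigma_i+(-1)^p\partial\sigma,
\]
where $\sigma_i$ is $\sigma$ regarded as a chain of $Y_{T\setminus t_i}$.

Let $R(Y)$ be the complex with $R_p(Y)=\bigoplus_{|T|=p}\Z[\pr_TY]$, whose
differential is the alternating sum of the maps that forget one coordinate.
Sending a point of $Y_T$ to its image under $\pr_T$, and higher simplices to
zero, defines a surjective chain map $E(Y)\to R(Y)$. Let $K(Y)$ be its kernel.
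\end{definition}

Observe that $K(Y)$ has a finite filtration by $|T|$. The homology of the
associated graded complex is the sum of the groups
\begin{equation}\label{eq:pieces}
  \widetilde H_q\bigl(\pr_T^{-1}(z)\bigr),\qquad z\in\pr_TY,
  \qquad\text{placed in degree }|T|+q .
\end{equation}
The terms with $T=\emptyset$ form a subcomplex of $K(Y)$, which computes
$\widetilde H_\ast(Y)$ when $Y$ is nonempty.

\begin{lemma}\label{lem:cube}
We have $H_i(E(Y))=0$ for $i<n$. Consequently the connecting map
$H_p(R(Y))\to H_{p-1}(K(Y))$ is an isomorphism for $p<n$.
\end{lemma}

\begin{proof}
First let $Y$ be a box $U_1\times\cdots\times U_n$, and write $U_i^\delta$ for
$U_i$ with the discrete topology. By the Eilenberg--Zilber theorem, $E(Y)$ is
quasi-isomorphic to the tensor product of the $n$ mapping cones of
$C_\ast(U_i^\delta)\to C_\ast(U_i)$. Each cone is a complex of free abelian
groups with no homology below degree $1$, since $U_i^\delta\to U_i$ is
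surjective. So the tensor product has no homology below degree $n$.

If $Y=Y'\cup Y''$ with $Y'$ and $Y''$ open, then $Y'_T$ and $Y''_T$ form an
open cover of $Y_T$ for each $T$. This gives a Mayer--Vietoris sequence
\[
  H_i(E(Y'))\oplus H_i(E(Y''))\to H_i(E(Y))\to H_{i-1}(E(Y'\cap Y'')).
\]
The intersection of a box with a union of $s$ boxes is again a union of $s$
boxes. So the claim follows by induction for finite unions of open boxes.
Finally, any chain of $E(Y)$ has compact support in $Y$, and so comes from a
finite union of open boxes contained in $Y$.
\end{proof}

\subsection{Fixed endpoints}
Let $G$ be a graph. For $l\geq1$, let $I_k(l)$ be the free abelian group on the
sequences $(x_0,t_0),\ldots,(x_k,t_k)$ of vertices and integers that satisfy
\[
  0=t_0<\cdots<t_k=l,\qquad D(x_{i-1},x_i)\leq t_i-t_{i-1}.
\]
The differential is $\sum_{i=1}^{k-1}(-1)^i\partial_i$, where $\partial_i$
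deletes the pair $(x_i,t_i)$.

\begin{lemma}\label{lem:rees}
For $k,l\geq1$ we have
$H_k(I(l))\cong\MH_{k,l}(G)\oplus\MH_{k-1,l-1}(G)$.
\end{lemma}

\begin{proof}
Let $A$ be the graded ring whose degree $a$ part has a basis of symbols
$e^a_{xy}$ with $D(x,y)\leq a$. The product is $e^a_{xy}e^b_{yz}=e^{a+b}_{xz}$,
and all other products of basis elements are zero. This ring has local units
$e^0_{xx}$, and we work with unital graded modules. The operator
$t\colon e^a_{xy}\mapsto e^{a+1}_{xy}$ is central and injective. The quotient
$B=A/tA$ has as a basis the $e^a_{xy}$ with $a=D(x,y)$. Put $N=A_0=B_0$.
In internal degree $l$, the normalised bar complexes of $A$ and $B$ over $N$
are $I(l)$ and $\MC_{\ast,l}(G)$. All the groups involved are free abelian, so
\[
  H_k(I(l))=\Tor_k^A(N,N)_l,\qquad \MH_{k,l}(G)=\Tor_k^B(N,N)_l .
\]

Write $A_+$ and $B_+$ for the parts of positive degree. Since $t$ is injective
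on $A_+$, a projective resolution of $A_+$ over $A$ reduces modulo $t$ to a
projective resolution of $A_+/tA_+$ over $B$. Hence for $k\geq1$,
\[
  \Tor^A_k(N,N)\cong\Tor^A_{k-1}(A_+,N)\cong\Tor^B_{k-1}(A_+/tA_+,N).
\]
In the right $B$-module $A_+/tA_+$, the elements $e^1_{xx}$ span a submodule
isomorphic to $N$ placed in degree $1$. The elements $e^a_{xy}$ with
$a=D(x,y)\geq1$ span a complementary submodule isomorphic to $B_+$. The lemma
follows, because $\Tor^B_{k-1}(B_+,N)\cong\Tor^B_k(N,N)$.
\end{proof}

Now let $G$ be an open graph. The complex $I(l)$ is a direct sum over the pairs
of endpoints $(u,v)=(x_0,x_k)$ with $D(u,v)\leq l$. Put $Y=W_l(u,v)$, so that
$n=l-1$. For $T=\{t_1<\cdots<t_{k-1}\}$, the points of $\pr_TY$ are exactly the
generators of $I_k(l)$ with these times and endpoints. So, up to sign, the
summand is $R(Y)$ with its degrees raised by one. Lemmas~\ref{lem:cube}
and~\ref{lem:rees} combine to give
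\begin{equation}\label{eq:key}
  \MH_{k,l}(G)\oplus\MH_{k-1,l-1}(G)\cong
  \bigoplus_{D(u,v)\leq l}H_{k-2}\bigl(K(W_l(u,v))\bigr)
  \qquad(1\leq k<l).
\end{equation}
Furthermore, the fibre of $\pr_T$ over $(x_1,\ldots,x_{k-1})$ is the product
\begin{equation}\label{eq:fibre}
  \prod_{i=1}^kW_{t_i-t_{i-1}}(x_{i-1},x_i),
\end{equation}
which has $n-|T|$ coordinates in all.

\begin{proof}[Proof of Theorem~\ref{thm:comparison}(1)]
By the hypothesis on codimension, the product~\eqref{eq:fibre} has reduced
homology only in degrees $q\leq n-|T|-g$. So the groups~\eqref{eq:pieces} lie
in degrees at most $n-g$, and $H_i(K(Y))=0$ for $i>l-1-g$. If $0<l-k<g-1$, then
$k-2>l-1-g$ and the right hand side of~\eqref{eq:key} vanishes. This proves the
claim for $k\geq1$. For $k=0$ it holds because $\MC_{0,l}(G)=0$ when $l>0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:first}]
For nonempty $T$, every factor of~\eqref{eq:fibre} has fewer than $l$ steps, so
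the product is acyclic. Hence $H_q(K(Y))\cong\widetilde H_q(Y)$ for
$Y=W_l(u,v)$. By~\eqref{eq:key} with $k=q+2$, at least one of $\MH_{q+2,l}(G)$
and $\MH_{q+1,l-1}(G)$ is nonzero. Both lie at distance $l-q-2$ from the
diagonal.
\end{proof}

\subsection{Free endpoints}
Let $P_l$ be the set $V\times\{0,\ldots,l\}$, with no topology, ordered by
declaring that $(x,s)\leq(y,t)$ when $D(x,y)\leq t-s$. Forgetting the second
coordinate maps the nerve of $P_l$ to $\MS_l(G)$.

\begin{lemma}\label{lem:times}
This map is a weak equivalence.
\end{lemma}

\begin{proof}
It is enough to show that its pullback along each simplex $(x_0,\ldots,x_k)$ of
$\MS_l(G)$ is contractible~\cite[Lemma~1.4.A]{Waldhausen}. The pullback is the
nerve of the poset $\{0,\ldots,k\}\times\{0,\ldots,l\}$ in which
$(i,t)\leq(i',t')$ when $i\leq i'$ and $D(x_i,x_{i'})\leq t'-t$. Let $s_i\leq l$
be the length of $(x_0,\ldots,x_i)$. For $i\leq i'$ we have
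$D(x_i,x_{i'})\leq s_{i'}-s_i$. It follows that each of the four expressions in
\[
  (i,t)\ \leq\ (i,\max(t,s_i))\ \geq\ (i,s_i)\ \geq\ (0,0)
\]
is an order preserving function of $(i,t)$, and that the inequalities hold. So
the identity map is homotopic to a constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:comparison}(2)]
This time take $n=l+1$ and
\[
  Y=\{(x_0,\ldots,x_l)\in V^{l+1}:x_0\approx x_1\approx\cdots\approx x_l\}.
\]
For $T\subset\{0,\ldots,l\}$, the points of $\pr_TY$ are the chains in $P_l$
whose set of second coordinates is $T$. So $R(Y)$ is the augmented chain
complex of the order complex of $P_l$, with its degrees raised by one. By
Lemmas~\ref{lem:cube} and~\ref{lem:times},
\begin{equation}\label{eq:free}
  \widetilde H_k(\MS_l(G))\cong H_{k+1}(R(Y))\cong H_k(K(Y))\qquad(k<l).
\end{equation}

Forgetting a free vertex at the end of a walk is a projection with fibres
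$\{y:y\approx x\}$, so it is a weak equivalence by Lemma~\ref{lem:projection}.
This has two consequences. First, $x_0\colon Y\to V$ is a weak equivalence.
Second, for nonempty $T$, each nonempty fibre of $\pr_T$ is weakly equivalent
to a product of walk spaces having at most $n-|T|$ coordinates in all.

Let $K'$ be the quotient of $K(Y)$ by the terms with $T=\emptyset$. The
hypothesis on codimension and~\eqref{eq:pieces} show that $H_i(K')=0$ for
$i>l+1-g$. When $l-k<g-1$ this applies to both $i=k$ and $i=k+1$, and therefore
\[
  H_k(K(Y))\cong\widetilde H_k(Y)\cong\widetilde H_k(V).
\]
Together with~\eqref{eq:free}, this gives the required isomorphism on reduced
homology, and hence on homology. A continuous map of graphs induces continuous
maps on all the spaces $Y_T$, compatible with every map used above. So the
isomorphism is natural.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AsaoCAT} Y.~Asao, Magnitude homology of geodesic metric spaces with an
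upper curvature bound, \emph{Algebr. Geom. Topol.} 21 (2021).

\bibitem{AsaoPath} Y.~Asao, Magnitude homology and path homology,
\emph{Bull. Lond. Math. Soc.} 55 (2023).

\bibitem{AHK} Y.~Asao, Y.~Hiraoka and S.~Kanazawa, Girth, magnitude homology and
phase transition of diagonality, \emph{Proc. Roy. Soc. Edinburgh Sect. A} 154
(2024).

\bibitem{AIv} Y.~Asao and S.~O.~Ivanov, Magnitude homology is a derived functor,
arXiv:2402.14466.

\bibitem{AIz} Y.~Asao and K.~Izumihara, Geometric approach to graph magnitude
homology, \emph{Homology Homotopy Appl.} 23 (2021).

\bibitem{BK} R.~Bottinelli and T.~Kaiser, Magnitude homology, diagonality, and
median spaces, \emph{Homology Homotopy Appl.} 23 (2021).

\bibitem{BH} M.~R.~Bridson and A.~Haefliger, \emph{Metric spaces of non-positive
curvature}, Springer, 1999.

\bibitem{CK} D.~Carranza and K.~Kapulkin, Discrete homotopy hypothesis for
$n$-types, arXiv:2602.19293.

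\bibitem{CM} S.~Chowdhury and F.~M\'emoli, Persistent path homology of directed
networks, \emph{Proc. ACM--SIAM Symposium on Discrete Algorithms}, 2018.

\bibitem{GRW} S.~Galatius and O.~Randal-Williams, Homological stability for
moduli spaces of high dimensional manifolds.~I, \emph{J. Amer. Math. Soc.} 31
(2018).

\bibitem{Gomi} K.~Gomi, Magnitude homology of geodesic space, arXiv:1902.07044.

\bibitem{GLMY} A.~Grigor'yan, Y.~Lin, Y.~Muranov and S.-T.~Yau, Homologies of
path complexes and digraphs, arXiv:1207.2834.

\bibitem{Gu} Y.~Gu, Graph magnitude homology via algebraic Morse theory,
arXiv:1809.07240.

\bibitem{Hausmann} J.-C.~Hausmann, On the Vietoris--Rips complexes and a
cohomology theory for metric spaces, in \emph{Prospects in topology}, Ann. of
Math. Stud. 138, Princeton University Press, 1995.

\bibitem{HW} R.~Hepworth and S.~Willerton, Categorifying the magnitude of a
graph, \emph{Homology Homotopy Appl.} 19 (2017).

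\bibitem{IM} S.~O.~Ivanov and L.~Mukoseev, On diagonal digraphs, Koszul algebras
and triangulations of homology spheres, arXiv:2405.04748.

\bibitem{IX} S.~O.~Ivanov and X.~Xu, The discrete homotopy hypothesis fails for
undirected graphs, arXiv:2612.44664.

\bibitem{Latschev} J.~Latschev, Vietoris--Rips complexes of metric spaces near a
closed Riemannian manifold, \emph{Arch. Math.} 77 (2001).

\bibitem{Milnor} J.~Milnor, \emph{Morse theory}, Ann. of Math. Stud. 51,
Princeton University Press, 1963.

\bibitem{MNST} R.~Misawa, Y.~Nishimura, T.~Saito and Y.~Tanaka, Combinatorial
criteria for diagonality in magnitude homology, arXiv:2611.36993.

\bibitem{Otter} N.~Otter, Magnitude meets persistence: homology theories for
filtered simplicial sets, \emph{Homology Homotopy Appl.} 24 (2022).

\bibitem{PP} A.~Polishchuk and L.~Positselski, \emph{Quadratic algebras},
University Lecture Series 37, American Mathematical Society, 2005.

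\bibitem{TY} Y.~Tajima and M.~Yoshinaga, Causal order complex and magnitude
homotopy type of metric spaces, \emph{Int. Math. Res. Not.} (2024).

\bibitem{Waldhausen} F.~Waldhausen, Algebraic $K$-theory of spaces, in
\emph{Algebraic and geometric topology}, Lecture Notes in Math. 1126, Springer,
1985.

\bibitem{Weiss} M.~Weiss, What does the classifying space of a category
classify?, \emph{Homology Homotopy Appl.} 7 (2005).

\end{thebibliography}
\end{document}
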